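\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rep}{\mathtt{rep}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cov}{Cov}
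\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Universality of $K$-polynomials of wild quiver loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for each wild quiver without oriented cycles, the Hilbert function of every commutative quadratic algebra can be read off from $K$-polynomials of orbit closures. Consequently these $K$-polynomials can have doubly exponential degree, and no wild quiver has an analogue of the ratio, pipe, or component formula from type $A$. Unless $\PSPACE=\PP$, even their coefficients of small degree have no counting formula, with or without signs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
The $K$-polynomial of an orbit closure in the representation space of a quiver records its equivariant $K$-class. Equivalently, it records the character of its coordinate ring. Beginning with Buch and Fulton \cite{BF}, much work has gone into expressing such classes combinatorially. The equioriented type $A$ case is treated in \cite{KMS,Buc05,Mil}. For the other type $A$ orientations, Kinser, Knutson and Rajchgot \cite{KKR} proved a ratio formula, a pipe formula and a component formula, the last of which was conjectured in \cite{BR}. Recently Cavey, Hardt and Yong \cite{CHY} gave a combinatorial rule for the multiplicities of irreducible representations in coordinate rings of type $A$ quiver loci.

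How far does this theory extend? For Dynkin orbit closures with rational singularities, there are formulas with cancellation due to Buch \cite{Buc08} and Allman \cite{All}. Buch defines quiver coefficients, and states his conjectures about them, for all quivers without oriented cycles. Wild representation type is not in itself a barrier to combinatorics. Classifying triples of flags is a wild problem, and yet positive rules for all Schubert structure constants have just been announced \cite{Rule,Flags}. Formulas with signs are easier still to obtain, and they exist for many of the standard structure constants of algebraic combinatorics \cite{PR}.

In this paper we show that every wild quiver lies beyond the reach of such formulas.

\subsection{Summary of results and methods}
Fix a connected quiver $Q$ without oriented cycles which is neither Dynkin nor extended Dynkin. Implied constants may depend on $Q$.

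The main result is the \emph{universality formula} (Theorem \ref{thm:universal}). Let $R$ be any commutative algebra with $N$ generators and homogeneous quadratic relations. We construct an orbit closure $\Omega_R$ for $Q$ whose dimension vector has total size $O(N^3)$. The formula expresses $\dim R_{2m}$, for all $m\geq1$, through an explicit constant term involving the $K$-polynomial of $\Omega_R$. Two consequences follow.

The \emph{degree theorem} (Theorem \ref{thm:degree}) produces orbit closures in total dimension at most $d$ whose $K$-polynomials have degree at least
\[
2^{2^{c\,d^{1/3}}},
\]
where $c>0$. In type $A$ the degree is $O(d^2)$, by the pipe formula. So any formula for $Q$ in terms of pipe dreams or Grothendieck polynomials must use terms of doubly exponential size, whatever its coefficients may be (Corollary \ref{cor:noformula}). This statement is unconditional.

One could still hope for a rule covering the coefficients of polynomially bounded degree. The \emph{complexity theorem} (Theorem \ref{thm:complexity}) shows that a signed counting rule for these coefficients would imply $\PSPACE=\PP$. The same holds for the multiplicities in the coordinate ring.

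We first prove the universality formula for pairs of nilpotent matrices under conjugation (\S\ref{sect:pairs}). There the relevant covariants form an algebra generated by bilinear forms. We choose the forms so that this algebra measures the Hilbert function of $R$. In \S\ref{sect:wild} we transport a pair of matrices to $Q$ by using it to deform a direct sum of copies of one stable representation. The essential point is that covariants extend from the pair to the whole quiver locus after multiplication by a \emph{polynomially bounded} power of one determinant.

\begin{remark}
Our results are negative, and they concern wild quivers only. We do not obtain a cancellation-free formula for $K$-polynomials in type $E$. We also prove nothing about multidegrees, or about the size of an individual quiver coefficient in the sense of \cite{Buc08}. In particular, there is no conflict with the sign conjectures of that paper, whose $K$-theoretic part assumes rational singularities.
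\end{remark}

\subsection{Relation to existing literature}
Zwara \cite{Zwa} found an orbit closure for the Kronecker quiver which is neither normal nor Cohen--Macaulay. Thus it was known that the reduced degenerations used in \cite{KMS,KKR} are not always available. Bad singularities alone do not rule out a formula, however, since multiplicities and signs can account for them. Our theorems exclude that possibility for wild quivers. They are in the spirit of the universality theorems of Vakil \cite{Vak} and Reineke \cite{Rei}, but they concern a numerical invariant and keep track of sizes.

Several ingredients come from earlier work. The doubly exponential examples are those of Mayr and Meyer \cite{MM}, and the link between homogeneous ideals and $\PSPACE$ is due to Mayr \cite{May}. McCullough and Peeva \cite{MP} used Rees-like algebras to transfer such behavior to prime ideals. The algebra in \S\ref{sect:bilinear} adapts their idea to the case where only bilinear generators are allowed. That a wild quiver looks like a space of matrix tuples near a sum of copies of a stable representation is known from Schofield \cite{Sch01} and from Adriaenssens and Le Bruyn \cite{AL}. Proposition \ref{prop:transfer} is an effective form of this principle, which we prove directly.

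\section{Background and preliminary results}
All varieties are over $\CC$, and orbit closures carry their reduced structure.

\subsection{Quiver loci}
Let $Q$ be a finite connected quiver without oriented cycles, with vertices $Q_0$ and arrows $a\colon ta\to ha$. It is \emph{wild} if its underlying graph is neither Dynkin nor extended Dynkin. For a dimension vector $\bd$, put $E_i=\CC^{\bd(i)}$, $E=\bigoplus_i E_i$ and $d=\dim E$. The group $G=\prod_i GL(E_i)$ acts on
\[
\rep_Q(\bd)=\prod_a \Hom(E_{ta},E_{ha})
\]
by $(gM)_a=g_{ha}M_ag_{ta}^{-1}$. The closures of the orbits are called \emph{quiver loci}.

\subsection{$K$-polynomials and covariants}\label{sect:K}
Let $u^i_1,\dots,u^i_{\bd(i)}$ be the characters of the diagonal torus on $E_i$, and let $\bu$ denote all of these variables. Choose a function $\hgt\colon Q_0\to\ZZ$ with $\hgt(ta)>\hgt(ha)$ for every arrow. Give $u^i_p$ the \emph{height} $\hgt(i)$, and extend this additively to Laurent monomials. The coordinates on $\rep_Q(\bd)$ have weights $u^{ta}_p/u^{ha}_q$, all of positive height. So the character of $\CC[\Omega]$ is a well defined series for every quiver locus $\Omega$. It has the form
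\begin{equation}\label{eq:K}
H_\Omega(\bu)=\frac{\cK_\Omega(\bu)}{\prod_a\prod_{p,q}(1-u^{ta}_p/u^{ha}_q)}
\end{equation}
for a Laurent polynomial $\cK_\Omega$, the \emph{$K$-polynomial} of $\Omega$ \cite[Ch.~8]{MS}.

\begin{definition}
The \emph{degree} of a Laurent monomial is the sum of the absolute values of its exponents. The degree $\|f\|$ of a Laurent polynomial $f$ is the largest degree of a monomial occurring in it.
\end{definition}

If a group $H$ acts on a variety $Y$ and on a vector space $W$, we write $\Cov_H(Y,W)$ for the space of equivariant morphisms $Y\to W$, called \emph{covariants}. When $Y$ is an orbit closure, a covariant is determined by its value at one point of the dense orbit. Let $\CT$ denote the constant term, and put $\Delta=\prod_i\prod_{p<q}(1-u^i_q/u^i_p)$. Weyl's character formula gives
\begin{equation}\label{eq:weyl}
\dim\Cov_G(\Omega,W)=\CT\bigl(\Delta\cdot\ch W\cdot H_\Omega\bigr).
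\end{equation}

Let $F=\CC^n$. For a pair $X=(X_1,X_2)\in\End(F)^2$ and a word $w$ in the letters $1,2$, let $X_w$ be the corresponding product. We need the following case of the first fundamental theorem.

\begin{theorem}[{\cite[\S12]{Pro}}]\label{thm:fft}
The $GL(F)$-invariant polynomials in a pair $X$, vectors $v_j\in F$ and covectors $\varphi_k\in F^*$ are generated by the traces of the $X_w$ and the functions $\varphi_k(X_wv_j)$.
\end{theorem}

Since $GL(F)$ is reductive, the same functions generate the invariants when $X$ is confined to a closed $GL(F)$-stable subvariety.

\subsection{A stable representation}\label{sect:stable}
A \emph{path matrix} $\sigma$ consists of two finite lists of vertices $(i_l)$ and $(j_k)$, together with linear combinations $\sigma_{kl}$ of paths from $i_l$ to $j_k$. Evaluating it on a representation $M$ gives a linear map
\[
M(\sigma)\colon\bigoplus_l M_{i_l}\longrightarrow\bigoplus_k M_{j_k}.
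\]
Its \emph{weight} $\theta\in\ZZ^{Q_0}$ is given by $\theta(i)=\#\{k\mid j_k=i\}-\#\{l\mid i_l=i\}$. If $\theta\cdot\bd=0$, then $M(\sigma)$ is square on $\rep_Q(\bd)$, and
\begin{equation}\label{eq:chi}
\det\,(gM)(\sigma)=\chi(g)\det M(\sigma),\qquad\text{where }\ \chi(g)=\prod_i\det(g_i)^{\theta(i)}.
\end{equation}
These determinants span the ring of semi-invariants \cite[Thm.~1]{DW}, \cite{SV}.

\begin{lemma}\label{lem:stable}
Let $Q$ be wild. There exist a dimension vector $\delta$, a representation $S\in\rep_Q(\delta)$ with integer matrices, and a path matrix $\sigma$ of some weight $\theta$, such that:
\begin{enumerate}[(a)]
\item the entries of $\delta$ are positive and have greatest common divisor $1$;
\item $S(\sigma)$ is invertible, and $\theta\cdot\underline{\dim}\,U\neq0$ for every subrepresentation $0\neq U\subsetneq S$;
\item $\dim\Ext^1(S,S)\geq2$.
\end{enumerate}
\end{lemma}

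\begin{proof}
Let $\langle\ ,\ \rangle$ be the Euler form and $(\ ,\ )$ its symmetrization. Since $Q$ is wild, there is a positive integer vector $\delta$ with $(\delta,e_i)<0$ for every simple root $e_i$ \cite[Thm.~4.3]{Kac90}. After dividing by a common factor, (a) holds. A general representation of this dimension has only scalar endomorphisms \cite[\S2]{Kac80}. It is therefore stable for a suitable weight $\theta_0$ \cite[Thm.~6.1]{Sch92}, \cite[Prop.~4.4]{Kin}. Stability is an open condition, so we can take a stable $S$ with integer matrices.

By \cite[Prop.~3.1]{Kin}, some semi-invariant whose weight is a nonzero multiple of $\theta_0$ does not vanish at $S$. By the spanning theorem just quoted, we may take it to be the determinant of a path matrix $\sigma$. This proves (b). Finally, $\langle\delta,\delta\rangle<0$, so $\dim\Ext^1(S,S)=1-\langle\delta,\delta\rangle\geq2$.
\end{proof}

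\subsection{Quadratic algebras and rewriting systems}\label{sect:rewriting}
A \emph{quadratic algebra with $N$ generators} is a quotient $R$ of a polynomial ring in $N$ variables by homogeneous quadrics. We write $R_e$ for its part of degree $e$. Here we collect the examples to which the universality formula will be applied.

Given a set of relations between commutative monomials, two monomials are \emph{equivalent} if they are equal in the monoid which these relations present. A \emph{rewriting system} is a finite set of relations between monomials of degree $1$ or $2$ in variables $z_1,\dots,z_{N-1}$, such that $z_1$ is not equivalent to any proper multiple of itself. We homogenize the system by multiplying each side of degree $1$ by a new variable $t$. Its \emph{threshold} $J$ is the least $e\geq2$ for which $z_1t^{e-1}$ is equivalent to a multiple of $z_2$ under the homogenized relations. We put $J=\infty$ if there is no such $e$. Thus $J$ is finite exactly when $z_1$ is equivalent to a multiple of $z_2$ in the original system.

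\begin{lemma}\label{lem:gadget}
From a rewriting system one can write down, in polynomial time, quadratic algebras $R'$ and $R''$ with $N$ generators and integer relations such that, for $e\geq2$,
\[
\dim R'_e-\dim R''_e=\begin{cases}1&\text{if } e<J,\\0&\text{if } e\geq J.\end{cases}
\]
\end{lemma}

\begin{proof}
Define $R'$ by the homogenized relations together with the monomials $z_2t$, $z_2z_i$ and $z_1z_i$ for all $i$. Let $R''=R'/(z_1t)$. The kernel of $R'_e\to R''_e$ is spanned by $z_1t^{e-1}$. This monomial vanishes in $R'$ exactly when its equivalence class contains a multiple of $z_2$ or of some $z_1z_i$. Setting $t=1$ shows that the second case cannot occur.
\end{proof}

\begin{lemma}\label{lem:MM}
For each $k\geq1$ there is a rewriting system with $N=O(k)$ whose threshold is finite and at least a fixed positive multiple of $2^{2^k}$.
\end{lemma}

\begin{proof}
Mayr and Meyer \cite[Lemmas 6 and 8]{MM} construct $O(k)$ relations between nonconstant monomials of bounded degree, in $O(k)$ variables including $s,f,c,b$, with the following property. The monomials $sc$ and $fcb^{2^{2^k}}$ are equivalent, and they are the only monomials in their class which are divisible by $s$ or by $f$.

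Introduce $O(k)$ new variables to stand for partial products of the monomials in these relations, and one to stand for $sc$. Each is defined by a relation equating it to a product of two earlier variables. We obtain a presentation of the same monoid with all sides of degree $1$ or $2$. Let $z_1$ be the variable standing for $sc$, and let $z_2=f$. The quoted property shows that this is a rewriting system with finite threshold. It also shows that any multiple of $z_2$ equivalent to $z_1$ expands to $fcb^{2^{2^k}}$. Each variable stands for a monomial of bounded degree, so the lower bound follows.
\end{proof}

\begin{lemma}\label{lem:TM}
Let $\mathcal{L}$ be a language in $\PSPACE$. From a word $w$ one can construct, in polynomial time, a rewriting system and an integer $L$ in unary such that $J\leq L+1$ if $w\in\mathcal{L}$, and $J=\infty$ otherwise.
\end{lemma}

\begin{proof}
Take a deterministic one-tape machine for $\mathcal{L}$ which is confined to the cells $1,\dots,L$, where $L$ is polynomial in the length of $w$. Pad $w$ with blanks to length $L$. Use a variable $y_{p,a}$ for ``cell $p$ contains $a$'' and a variable $x_{q,p}$ for ``the state is $q$ and the head is at $p$''. For the accepting state $q$, identify all the $x_{q,p}$ with a single variable $z_2$. Each transition gives a relation
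\[
x_{q,p}\,y_{p,a}=x_{q',p'}\,y_{p,a'}.
\]
Put $s_0=x_{q_0,1}$, where $q_0$ is the initial state. Add variables $s_1,\dots,s_L$ with relations $s_p=s_{p-1}y_{p,w_p}$, and let $z_1=s_L$. If $s_p$ has weight $p+1$ and the other variables have weight $1$, then all relations are homogeneous. So this is a rewriting system.

Eliminating the $s_p$ turns $z_1$ into the monomial of the initial configuration. Applying a relation to a configuration moves the machine one step forward or backward. By determinism, this does not change whether the machine eventually accepts. Hence $J=\infty$ if $w\notin\mathcal{L}$. If $w\in\mathcal{L}$, the run of the machine rewrites $z_1t^L$ into a multiple of $z_2$.
\end{proof}

\section{The universality formula for pairs of matrices}\label{sect:pairs}
Throughout this section, $R$ is a quadratic algebra with $N\geq1$ generators.

\subsection{An algebra generated by bilinear forms}\label{sect:bilinear}
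Let $V=\CC^{2N}$. Denote the coordinates on $V\times V$ by $a_i,b_i$ on the first factor and $a'_i,b'_i$ on the second, where $1\leq i\leq N$. Let $B_m$ be the space of polynomials of degree $m$ on each factor, and let $B=\bigoplus_m B_m$. Exchanging primed and unprimed variables splits $B$ into even and odd parts, $B=B^+\oplus B^-$.

Let $\Gamma$ be the kernel of the multiplication map $\CC^N\otimes\CC^N\to R_2$. Consider the skew-symmetric bilinear forms
\begin{gather}
a_ia'_j-a'_ia_j,\qquad b_ib'_j-b'_ib_j,\label{eq:skew1}\\
\sum\nolimits_{i,j}\gamma_{ij}(a_ib'_j-a'_ib_j)\qquad\text{for }\gamma\in\Gamma.\label{eq:skew2}
\end{gather}
Define $A\subseteq B$ to be the graded subalgebra generated by these forms and by all symmetric bilinear forms.

\begin{proposition}\label{prop:A}
For all $m\geq0$ we have
\[
\dim A_m=\binom{m+2N-1}{m}^2-\binom{m+1}{2}\dim R_{2m}.
\]
\end{proposition}

\begin{proof}
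The first term is $\dim B_m$, so we must compute $B_m/A_m$. Regard each coordinate together with its primed partner as a vector in a hyperbolic plane. Then $B^+$ is the ring of invariants of the orthogonal group of that plane. By the first fundamental theorem for orthogonal groups \cite{Wey}, it is generated by the symmetric bilinear forms. Thus $B^+\subseteq A$.

Let $I\subseteq\CC[V\times V]$ be the ideal generated by \eqref{eq:skew1} and \eqref{eq:skew2}. A product of two odd forms lies in $B^+$. So the odd part of $A$ is the $B^+$-module generated by \eqref{eq:skew1} and \eqref{eq:skew2}, which is $I\cap B^-$. Therefore
\[
B_m/A_m\simeq B^-_m/(I\cap B^-_m).
\]

The minors \eqref{eq:skew1} generate the kernel of the substitution
\[
a_i\mapsto x_i\alpha,\qquad a'_i\mapsto x_i\alpha',\qquad b_i\mapsto y_i\beta,\qquad b'_i\mapsto y_i\beta'.
\]
Its image is $\bigoplus_{p,q}T_{p,q}\otimes W_{p,q}$. Here $T_{p,q}$ consists of the polynomials of degree $p$ in $x$ and degree $q$ in $y$, and $W_{p,q}$ consists of those of degree $p$ in $\alpha,\alpha'$ and degree $q$ in $\beta,\beta'$. The form \eqref{eq:skew2} becomes $\gamma(x,y)\,\omega$, where
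\[
\gamma(x,y)=\sum\nolimits_{i,j}\gamma_{ij}x_iy_j,\qquad \omega=\alpha\beta'-\alpha'\beta.
\]
Let $\mathfrak{g}\subseteq\CC[x,y]$ be the ideal generated by all the $\gamma(x,y)$. Then the image of $I$ is $\bigoplus_{p,q\geq1}\mathfrak{g}_{p,q}\otimes\omega W_{p-1,q-1}$.

For $p+q=2m$, let $W^-_{p,q}\subseteq W_{p,q}$ be the space of odd elements which have degree $m$ in the primed variables. The image of $B^-_m$ is $\bigoplus_{p+q=2m}T_{p,q}\otimes W^-_{p,q}$. The substitution $\beta=\alpha$, $\beta'=\alpha'$ sends an element of $W^-_{p,q}$ to an odd multiple of $\alpha^m\alpha'^m$, hence to zero. By bihomogeneity, the element is then divisible by $\omega$. It follows that
\begin{equation}\label{eq:quotient}
B_m/A_m\simeq\bigoplus_{p+q=2m}(T_{p,q}/\mathfrak{g}_{p,q})\otimes W^-_{p,q}.
\end{equation}

There are $\min(p,q)+1$ monomials in $W_{p,q}$ of degree $m$ in the primed variables. If they are ordered by the exponent of $\alpha$, the involution reverses their order. So $\dim W^-_{p,q}=\lceil\min(p,q)/2\rceil$, and only terms with $p,q\geq1$ contribute to \eqref{eq:quotient}.

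Since $\Gamma$ contains all skew tensors, $\mathfrak{g}$ contains all $x_iy_j-x_jy_i$. Modulo these minors, setting $y=x$ identifies $T_{p,q}$ with the space of forms of degree $2m$ in $x$. When $p,q\geq1$, this identifies the image of $\mathfrak{g}_{p,q}$ with the degree $2m$ part of the ideal of $R$. Thus $T_{p,q}/\mathfrak{g}_{p,q}\simeq R_{2m}$. The proof is completed by the identity
\[
\sum_{p+q=2m}\Bigl\lceil\frac{\min(p,q)}2\Bigr\rceil=\sum_{j=1}^m\Bigl(\Bigl\lceil\frac j2\Bigr\rceil+\Bigl\lceil\frac{j-1}2\Bigr\rceil\Bigr)=\binom{m+1}2.\qedhere
\]
\end{proof}

\begin{example}
If $R$ is a polynomial ring in one variable, then $A=\CC[aa',\,ab'+a'b,\,bb']$. The proposition says that $\binom{m+2}2=(m+1)^2-\binom{m+1}2$.
\end{example}

\subsection{A pair of nilpotent matrices}\label{sect:pair}
Let $\ell$ be the least integer with $2^\ell\geq4N^2$. Since $\dim B_1=4N^2$, we can choose forms spanning $A_1$ which are indexed by the words $w$ of length $\ell$ in the letters $1,2$. Regard them as linear maps $C_w\colon V\to V^*$. Take a copy $V_w$ of $V$ for each shorter word, including the empty word $\emptyset$, and put
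\[
F=\bigoplus_{|w|<\ell}V_w\ \oplus\ V^*,\qquad n=\dim F=2^{\ell+1}N<16N^3.
\]
Define $X_1,X_2\in\End(F)$ as follows. If $|w|<\ell-1$, then $X_j$ maps $V_w$ identically to $V_{jw}$. If $|w|=\ell-1$, then $X_j$ maps $V_w$ to $V^*$ by $C_{jw}$. Both matrices vanish on $V^*$. All products of length greater than $\ell$ are then zero. Let $Y_R\subseteq\End(F)^2$ be the closure of the $GL(F)$-orbit of $X=(X_1,X_2)$.

\begin{theorem}[Universality formula for pairs]\label{thm:pairs}
Let $h_R(m)$ be the dimension of the space $\Cov_{GL(F)}(Y_R,\ \Sym^mF\otimes\Sym^mF^*)$. Then
\begin{equation}\label{eq:pairs}
(1-z)^{2^\ell-1}\sum_{m\geq0}h_R(m)z^m=\sum_{m\geq0}\left[\binom{m+2N-1}{m}^2-\binom{m+1}{2}\dim R_{2m}\right]z^m.
\end{equation}
\end{theorem}

\begin{proof}
The covariants in question are the invariant functions on $Y_R\times F\times F^*$ of degree $m$ in both $v\in F$ and $\varphi\in F^*$. Restriction to $\{X\}\times F\times F^*$ is injective on these functions, and it turns traces into constants. By Theorem \ref{thm:fft}, $h_R$ is therefore the Hilbert function of the algebra generated in degree one by the forms $\varphi(X_wv)$.

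Write $v_w$ and $\varphi_w$ for the components on $V_w$, and write $\varphi_\infty\in V$ for the restriction of $\varphi$ to $V^*$. For $|w|=\ell$ we have $\varphi(X_wv)=\varphi_\infty(C_wv_\emptyset)$. These forms generate a copy of $A$. For $|w|<\ell$ we have
\[
\varphi(X_wv)=\varphi_w(v_\emptyset)+\bigl(\text{terms in $\varphi_\infty$ and in the $\varphi_{w'}$ with $|w'|>|w|$}\bigr).
\]
By triangularity, these $2^\ell-1$ forms are algebraically independent over the field $\CC(v,\varphi_\infty)$. So our algebra is a polynomial ring in $2^\ell-1$ variables over $A$, and Proposition \ref{prop:A} gives \eqref{eq:pairs}.
\end{proof}

\section{Generalizing the formula to arbitrary wild quivers}\label{sect:wild}

\subsection{Reduction to pairs of matrices}
From now on $Q$ is wild, and $\delta,S,\sigma,\theta$ are fixed as in Lemma \ref{lem:stable}. We also write $S$ for the vector space $\bigoplus_iS_i$, and $\End(S)$ for the algebra of all its linear endomorphisms. The space $\Ext^1(S,S)$ is the quotient of $\rep_Q(\delta)$ by the tangent space to the orbit of $S$. Fix integer points $\eta_1,\eta_2\in\rep_Q(\delta)$ whose classes in this quotient are linearly independent.

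Let $\bd=n\delta$, and identify $E_i$ with $S_i\otimes F$, where $F=\CC^n$. This embeds $GL(F)$ in $G$. The character $\chi$ of \eqref{eq:chi} is trivial on $GL(F)$, because $\theta\cdot\delta=0$. We have a $GL(F)$-equivariant map
\begin{equation}\label{eq:Phi}
\Phi\colon\End(F)^2\to\rep_Q(\bd),\qquad\Phi(X)_a=S_a\otimes1+\eta_{1,a}\otimes X_1+\eta_{2,a}\otimes X_2.
\end{equation}

\begin{example}
Let $Q$ have two vertices and three parallel arrows. We can take $\delta=(1,1)$ and $S=(1,0,0)$, with $\sigma$ equal to the first arrow. For the obvious choice of $\eta_1,\eta_2$ we get $\Phi(X)=(1,X_1,X_2)$. On the open set where $M_1$ is invertible, the pair is recovered as $(M_1^{-1}M_2,\ M_1^{-1}M_3)$.
\end{example}

The next lemma says that a pair can be recovered by inverting $\sigma$ for any wild $Q$, provided that all its long products vanish. Let $\Lambda=\CC\oplus\mathfrak{n}$ be a finite-dimensional algebra, where $\mathfrak{n}$ is a nilpotent ideal. Suppose that $\Lambda$ is generated by two elements $X_1,X_2\in\mathfrak{n}$. Formula \eqref{eq:Phi} defines elements $\Phi(X)_a\in\End(S)\otimes\Lambda$. The matrix $\Phi(X)(\sigma)$ has entries in $\Lambda$ and reduces to $S(\sigma)$ modulo $\mathfrak{n}$, so it is invertible over $\Lambda$. Each block of its inverse lies in some $\Hom(S_j,S_i)\otimes\Lambda$. Let
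\[
\mathcal{A}(\Lambda)\subseteq\End(S)\otimes\Lambda
\]
be the subalgebra generated by these blocks, the elements $\Phi(X)_a$, and the projections onto the $S_i$.

\begin{lemma}\label{lem:density}
We have $\mathcal{A}(\Lambda)=\End(S)\otimes\Lambda$.
\end{lemma}

\begin{proof}
A surjection $\Lambda\to\Lambda'$ maps $\mathcal{A}(\Lambda)$ onto $\mathcal{A}(\Lambda')$, where $\Lambda'$ is given the images of $X_1,X_2$ as generators. We treat four cases in turn.

Suppose first that $\Lambda=\CC$. An $\mathcal{A}(\CC)$-submodule $U\subseteq S$ is a subrepresentation on which $\sigma$ is invertible. So $\theta\cdot\underline{\dim}\,U=0$, and $U$ is $0$ or $S$ by Lemma \ref{lem:stable}(b). Burnside's theorem gives $\mathcal{A}(\CC)=\End(S)$.

Next let $\Lambda=\CC[\varepsilon]/(\varepsilon^2)$, with $X_j=\lambda_j\varepsilon$ and $(\lambda_1,\lambda_2)\neq0$. The kernel of $\mathcal{A}(\Lambda)\to\End(S)$ is a sub-bimodule of the simple $\End(S)$-bimodule $\End(S)\varepsilon$. We must show that it is nonzero. If it were zero, then $\mathcal{A}(\Lambda)\simeq\End(S)$ would be semisimple. The sequence
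\[
0\to S\varepsilon\to S\otimes\Lambda\to S\to0
\]
would then split over $\mathcal{A}(\Lambda)$, and hence as a sequence of representations of $Q$. But its class in $\Ext^1(S,S)$ is that of $\lambda_1\eta_1+\lambda_2\eta_2$, which is nonzero.

Now suppose that $\mathfrak{n}^2=0$. The kernel of $\mathcal{A}(\Lambda)\to\End(S)$ is a sub-bimodule of $\End(S)\otimes\mathfrak{n}$, so it equals $\End(S)\otimes U$ for a subspace $U\subseteq\mathfrak{n}$. If $U$ were contained in a hyperplane $U'$ of $\mathfrak{n}$, then $\Lambda/U'$ would contradict the previous case. Hence $U=\mathfrak{n}$.

In general, put $\mathcal{A}=\mathcal{A}(\Lambda)$ and $\mathcal{N}=\End(S)\otimes\mathfrak{n}$. The previous case gives $\mathcal{A}+\mathcal{N}^2=\End(S)\otimes\Lambda$. So $\mathcal{N}=(\mathcal{A}\cap\mathcal{N})+\mathcal{N}^2$, and thus $\mathcal{N}^k\subseteq\mathcal{A}+\mathcal{N}^{k+1}$ for all $k\geq1$. Since $\mathcal{N}$ is nilpotent, the lemma follows.
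\end{proof}

\begin{proposition}\label{prop:transfer}
Let $X\in\End(F)^2$ be a pair with $X_w=0$ for all sufficiently long words $w$. Let $Y$ be the closure of its $GL(F)$-orbit, and let $\Omega$ be the closure of the $G$-orbit of $\Phi(X)$. Suppose that $W$ is a direct summand of the $G$-module $\End(E^{\otimes m})$ and that $k\geq md^2$. Then composition with $\Phi$ is an isomorphism
\[
\Cov_G(\Omega,\ W\otimes\chi^k)\xrightarrow{\ \sim\ }\Cov_{GL(F)}(Y,W).
\]
\end{proposition}

\begin{proof}
The map is natural in $W$, so we may take $W=\End(E^{\otimes m})$. It is injective because a covariant on $\Omega$ is determined by its value at $\Phi(X)$. For surjectivity, it suffices to show that each value at $X$ of a covariant on $Y$ is also the value at $\Phi(X)$ of a covariant on $\Omega$.

Let $\Lambda\subseteq\End(F)$ be the unital algebra generated by $X$. Apply Theorem \ref{thm:fft} to invariants which are multilinear in $m$ vectors and $m$ covectors. It shows that the values at $X$ of covariants $Y\to\End(F^{\otimes m})$ are spanned by the products of an element of $\Lambda^{\otimes m}$ with a permutation of the tensor factors. Now $E=S\otimes F$, and $GL(F)$ acts trivially on $S$. So the values at $X$ of covariants $Y\to W$ are spanned by the elements
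\begin{equation}\label{eq:values}
(e_1\otimes\dots\otimes e_m)\circ\pi,\qquad e_1,\dots,e_m\in\End(S)\otimes\Lambda,
\end{equation}
where $\pi$ permutes the factors of $E^{\otimes m}$.

By Lemma \ref{lem:density}, each $e_j$ is a linear combination of products of the generators of $\mathcal{A}(\Lambda)$. Products of length at most $d^2$ suffice. Indeed, the span of the products of length at most $r$ grows strictly with $r$ until it is the whole algebra, and $\dim\mathcal{A}(\Lambda)\leq d^2$.

Put $f(M)=\det M(\sigma)$, so that $f(\Phi(X))\neq0$. Each generator of $\mathcal{A}(\Lambda)$ is the value at $\Phi(X)$ of a $G$-equivariant rational map $\rep_Q(\bd)\dashrightarrow\End(E)$. This map sends $M$ to a vertex projection, to some $M_a$, or to a block of $M(\sigma)^{-1}$. It becomes a polynomial map after multiplication by $f$. Hence \eqref{eq:values} is the value at $\Phi(X)$ of an equivariant rational map $\psi$ to $W$ for which $f^{md^2}\psi$ is polynomial. A scalar multiple of $f^k\psi$ is the required covariant.
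\end{proof}

\subsection{The formula for wild quivers}
The representation $F$ of $GL(F)$ need not extend to $G$, but it always extends as a virtual representation. By Lemma \ref{lem:stable}(a), we can fix integers $c_i$ with $\sum_ic_i\delta(i)=1$. Define polynomials $P_m$ by
\begin{equation}\label{eq:P}
\sum_{m\geq0}P_m(\bu)z^m=\prod_{i\in Q_0}\prod_{p=1}^{\bd(i)}(1-zu^i_p)^{-c_i}.
\end{equation}
We also write $\chi$ for the monomial $\prod_{i,p}(u^i_p)^{\theta(i)}$.

Given a quadratic algebra $R$ with $N$ generators, let $X$ be the pair of \S\ref{sect:pair}. Define $\Omega_R$ to be the orbit closure of $\Phi(X)$. Its dimension vector has total size $d=n\sum_i\delta(i)=O(N^3)$. If the relations of $R$ have integer coefficients, then $\Phi(X)$ can be taken to have integer matrices, and it can be written down in polynomial time.

\begin{theorem}[Universality formula]\label{thm:universal}
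Let $Q$ be wild and let $R$ be a quadratic algebra. The numbers $h_R(m)$ determined by \eqref{eq:pairs} satisfy
\begin{equation}\label{eq:universal}
h_R(m)=\CT\left(\frac{\Delta\cdot P_m(\bu)\,P_m(\bu^{-1})\,\chi^{md^2}}{\prod_a\prod_{p,q}(1-u^{ta}_p/u^{ha}_q)}\ \cK_{\Omega_R}(\bu)\right).
\end{equation}
In particular, the $K$-polynomial of $\Omega_R$ determines $\dim R_{2m}$ for all $m$.
\end{theorem}

\begin{proof}
By \eqref{eq:P}, the polynomial $P_m$ is an integer combination of characters of tensor products of symmetric and exterior powers of the $E_i$, of total degree $m$. Each such product is a direct summand of $E^{\otimes m}$. So $P_m(\bu)P_m(\bu^{-1})$ is an integer combination of characters of direct summands of $\End(E^{\otimes m})$.

On $GL(F)$, the module $E_i$ is a sum of $\delta(i)$ copies of $F$. Since $\sum_ic_i\delta(i)=1$, the restriction of $P_m$ is the character of $\Sym^mF$. Now apply \eqref{eq:weyl} and Proposition \ref{prop:transfer} to each summand. We find that the right side of \eqref{eq:universal} is the dimension of $\Cov_{GL(F)}(Y_R,\ \Sym^mF\otimes\Sym^mF^*)$. Theorem \ref{thm:pairs} completes the proof.
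\end{proof}

\begin{remark}
The odd degrees are recovered by also applying the theorem to $R[t]$, since $\dim R[t]_{2m}-\dim R[t]_{2m-2}=\dim R_{2m}+\dim R_{2m-1}$.
\end{remark}

\section{Obstructions to combinatorial formulas}

\subsection{Degrees of $K$-polynomials}
Consider a directed multigraph without oriented cycles, with a variable $y_v$ for each vertex. Its \emph{flow function} $\phi$ is defined by
\[
\prod_{v\to v'}\frac1{1-y_v/y_{v'}}=\sum_b\phi(b)\,y^b.
\]
This is a vector partition function with a totally unimodular matrix. It vanishes outside a cone, and it is a polynomial on each closed chamber of that cone \cite{Stu,DS}. The cone and its chambers are cut out by conditions on the signs of subset sums of the coordinates. Consequently:
\begin{equation}\label{eq:flow}
\text{$\phi$ is a polynomial on any set of integer vectors on which each $\textstyle\sum_{v\in I}b_v$ has constant sign.}
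\end{equation}
Here $I$ ranges over all sets of vertices, and zero counts as a sign.

\begin{lemma}\label{lem:polynomial}
There is a constant $C$, depending only on $Q$, such that $\binom{m+1}2\dim R_{2m}$ agrees with a polynomial in $m$ for all $m\geq\|\cK_{\Omega_R}\|+Cd^2$.
\end{lemma}

\begin{proof}
Introduce two more variables $y_0,y_\infty$. By \eqref{eq:P} and \eqref{eq:universal}, $h_R(m)$ is the coefficient of $(y_0y_\infty^{-1}\chi^{-d^2})^m$ in
\[
\frac{\Delta\cdot\cK_{\Omega_R}(\bu)}{\prod_a\prod_{p,q}(1-u^{ta}_p/u^{ha}_q)}\ \prod_{i,p}\bigl[(1-u^i_p/y_\infty)(1-y_0/u^i_p)\bigr]^{-c_i}.
\]
Place the factors with $c_i<0$ in the numerator and those with $c_i>0$ in the denominator. The numerator is a Laurent polynomial of degree at most $\|\cK_{\Omega_R}\|+O(d^2)$. The denominator is that of the flow function $\phi$ of a multigraph whose vertices are $y_0$, $y_\infty$ and the $u^i_p$. This graph has no oriented cycles, because $Q$ has none, $y_0$ is a source and $y_\infty$ is a sink.

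Let $e$ be the exponent vector of $y_0y_\infty^{-1}\chi^{-d^2}$. Then $h_R(m)$ is a linear combination of the values $\phi(me-b)$, with coefficients independent of $m$, where $b$ runs over the exponents of the numerator. Once $m$ exceeds the degree of the numerator, the sign of each subset sum of $me-b$ no longer depends on $m$. By \eqref{eq:flow}, $h_R$ is a polynomial in this range. The lemma now follows from \eqref{eq:pairs}, since $2^\ell\leq d$.
\end{proof}

\begin{theorem}[Degree theorem]\label{thm:degree}
Let $Q$ be wild. There is a constant $c>0$ such that, for all large $d$, some quiver locus $\Omega$ for $Q$ with dimension vector of total size at most $d$ satisfies
\[
\|\cK_\Omega\|\geq2^{2^{c\,d^{1/3}}}.
\]
\end{theorem}

\begin{proof}
Take the rewriting system of Lemma \ref{lem:MM}, with threshold $J$, and the algebras $R',R''$ of Lemma \ref{lem:gadget}. The loci $\Omega_{R'}$ and $\Omega_{R''}$ have the same dimension vector, of total size $d_k=O(k^3)$. Let $D$ be the larger of the degrees of their $K$-polynomials. By Lemma \ref{lem:polynomial}, the function
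\[
\binom{m+1}2\bigl(\dim R'_{2m}-\dim R''_{2m}\bigr)
\]
is a polynomial for $m\geq D+Cd_k^2$. It vanishes for large $m$, since $J$ is finite. So it vanishes throughout that range. On the other hand, it is nonzero for $1\leq m<J/2$. Hence $D\geq J/2-O(k^6)$, which exceeds $2^{2^{k-1}}$ for large $k$. Now take $k$ proportional to $d^{1/3}$, with a constant small enough that $d_k\leq d$.
\end{proof}

Say that a Laurent polynomial in $\bu$ has a \emph{Grothendieck expression of size $r$} if it is a quotient $g/g'$ of the following kind. Each of $g$ and $g'\neq0$ is a linear combination of products with at most $r$ factors. Each factor is a double Grothendieck polynomial of a permutation of at most $r$ letters, with all its arguments taken from $\bu$. We use the multiplicative convention of \cite{KKR}, in which the transposition of two letters gives $1-u/u'$. There is no restriction on the coefficients or on the number of summands. The ratio, pipe and component formulas of \cite{KKR} are all expressions of size $O(d^2)$.

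\begin{corollary}\label{cor:noformula}
After decreasing $c$ if necessary, the loci $\Omega$ of Theorem \ref{thm:degree} have the following properties for all large $d$.
\begin{enumerate}[(a)]
\item Every Grothendieck expression for $\cK_\Omega$ has size at least $2^{2^{c\,d^{1/3}}}$.
\item Every Gr\"obner basis of the ideal of $\Omega$, for any monomial order on the matrix entries, has an element of degree at least $2^{2^{c\,d^{1/3}}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
A double Grothendieck polynomial on $r$ letters is a signed sum, over pipe dreams, of products of at most $\binom r2$ factors $1-u/u'$. So it has degree at most $r^2$, and $\|g\|,\|g'\|\leq r^3$. If $g=g'\cK_\Omega$, then the Newton polytope of $g$ contains the translate of that of $\cK_\Omega$ by any exponent of $g'$. Thus $\|\cK_\Omega\|\leq2r^3$, which proves (a).

For (b), passing to an initial ideal does not change the $K$-polynomial. Suppose that the initial ideal is generated in degree at most $r$. By inclusion-exclusion, each monomial of its $K$-polynomial is the weight of a least common multiple of generators. Hence $\|\cK_\Omega\|\leq2r\dim\rep_Q(\bd)$, and $\dim\rep_Q(\bd)=O(d^2)$.
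\end{proof}

\subsection{Coefficients of small degree}
A function is in $\#\mathsf{P}$ if it counts objects of polynomial size which can be recognized in polynomial time. It is in $\GapP$ if it is a difference of two such functions. This is the usual meaning of a signed combinatorial formula \cite{PR}. We use two facts from \cite{FFK}. First, $\GapP$ is closed under differences, under products, and under sums indexed by strings of polynomial length. Second, a language is in $\PP$ exactly when it is the set on which some $\GapP$ function is positive. The inclusion $\PP\subseteq\PSPACE$ is believed to be strict.

\begin{theorem}[Complexity theorem]\label{thm:complexity}
Let $Q$ be wild. Consider the following two functions, whose input includes a representation of $Q$ with integer matrices and with orbit closure $\Omega$:
\begin{enumerate}[(a)]
\item the coefficient in $\cK_\Omega$ of a monomial whose exponents are given in unary;
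\item the multiplicity in $\CC[\Omega]$ of an irreducible $G$-module whose highest weight is given in unary.
\end{enumerate}
If either function is in $\GapP$, then $\PSPACE=\PP$.
\end{theorem}

\begin{proof}
We first show that either hypothesis puts the function $(R,m)\mapsto h_R(m)$ in $\GapP$, where $R$ has integer relations and $m$ is in unary. Put
\[
\Theta=\Delta\cdot P_m(\bu)\,P_m(\bu^{-1})\,\chi^{md^2},
\]
so that $h_R(m)=\CT(\Theta\cdot H_{\Omega_R})$. Expanding the products shows that the coefficients of $\Theta$ are in $\GapP$, and $\|\Theta\|$ is bounded by a polynomial in $m$ and $d$. So it suffices to show that the coefficient of $\bu^b$ in $H_\Omega$ is in $\GapP$ when $b$ is given in unary.

Assume (a). By \eqref{eq:K}, this coefficient is the sum over $b'$ of the coefficient of $\bu^{b'}$ in $\cK_\Omega$, times the number of monomials of weight $\bu^{b-b'}$ in the coordinates on $\rep_Q(\bd)$. The second factor is in $\#\mathsf{P}$. Every monomial of $\cK_\Omega$ is a product of weights of coordinates, each of degree $2$ and positive height. A nonzero term therefore satisfies
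\[
\|\bu^{b'}\|\leq2\hgt(\bu^{b'})\leq2\hgt(\bu^b),
\]
and the sum is indexed by unary strings of polynomial length.

Assume (b). Then the same coefficient is a sum of multiplicities of irreducible modules, each times a product of Kostka numbers, and the latter are in $\#\mathsf{P}$. All weights of an irreducible module have the same height. So the highest weights which contribute have degree at most $2\hgt(\bu^b)$, and again the sum is indexed by unary strings of polynomial length.

Now let $\mathcal{L}\in\PSPACE$. Given a word $w$, construct the rewriting system of Lemma \ref{lem:TM} and the algebras $R',R''$ of Lemma \ref{lem:gadget}, and take $m=L+1$. By \eqref{eq:pairs},
\[
\sum_{j=0}^m(-1)^j\binom{2^\ell-1}{j}\bigl(h_{R''}(m-j)-h_{R'}(m-j)\bigr)=\binom{m+1}2\bigl(\dim R'_{2m}-\dim R''_{2m}\bigr).
\]
The left side is a $\GapP$ function of $w$. The right side is positive if $w\notin\mathcal{L}$, and it is zero otherwise. So the complement of $\mathcal{L}$ is in $\PP$. Since $\PSPACE$ is closed under complement, we conclude that $\PSPACE=\PP$.
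\end{proof}

\begin{thebibliography}{KMS06}

\bibitem[AL03]{AL} J.~Adriaenssens and L.~Le Bruyn. Local quivers and stable representations. \emph{Comm. Algebra}, 31(4):1777--1797, 2003.

\bibitem[All14]{All} J.~Allman. Grothendieck classes of quiver cycles as iterated residues. \emph{Michigan Math. J.}, 63(4):865--888, 2014.

\bibitem[arX26a]{Rule} \emph{A combinatorial rule for Schubert multiplication}. Preprint, arXiv:2612.22673.

\bibitem[arX26b]{Flags} \emph{The weight of three flags}. Preprint, arXiv:2612.45309.

\bibitem[BF99]{BF} A.~S. Buch and W.~Fulton. Chern class formulas for quiver varieties. \emph{Invent. Math.}, 135(3):665--687, 1999.

\bibitem[BR07]{BR} A.~S. Buch and R.~Rim\'anyi. A formula for non-equioriented quiver orbits of type $A$. \emph{J. Algebraic Geom.}, 16(3):531--546, 2007.

\bibitem[Buc05]{Buc05} A.~S. Buch. Alternating signs of quiver coefficients. \emph{J. Amer. Math. Soc.}, 18(1):217--237, 2005.

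\bibitem[Buc08]{Buc08} A.~S. Buch. Quiver coefficients of Dynkin type. \emph{Michigan Math. J.}, 57:93--120, 2008.

\bibitem[CHY26]{CHY} I.~Cavey, A.~Hardt, and A.~Yong. A combinatorial rule for $GL$-multiplicities of $A_n$-quiver loci. Preprint, arXiv:2608.06664.

\bibitem[DS03]{DS} J.~A. De Loera and B.~Sturmfels. Algebraic unimodular counting. \emph{Math. Program.}, 96(2):183--203, 2003.

\bibitem[DW00]{DW} H.~Derksen and J.~Weyman. Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients. \emph{J. Amer. Math. Soc.}, 13(3):467--479, 2000.

\bibitem[FFK94]{FFK} S.~Fenner, L.~Fortnow, and S.~Kurtz. Gap-definable counting classes. \emph{J. Comput. System Sci.}, 48(1):116--148, 1994.

\bibitem[Kac80]{Kac80} V.~G. Kac. Infinite root systems, representations of graphs and invariant theory. \emph{Invent. Math.}, 56(1):57--92, 1980.

\bibitem[Kac90]{Kac90} V.~G. Kac. \emph{Infinite-dimensional Lie algebras}. Third edition, Cambridge University Press, 1990.

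\bibitem[Kin94]{Kin} A.~D. King. Moduli of representations of finite-dimensional algebras. \emph{Quart. J. Math. Oxford Ser. (2)}, 45:515--530, 1994.

\bibitem[KKR19]{KKR} R.~Kinser, A.~Knutson, and J.~Rajchgot. Three combinatorial formulas for type $A$ quiver polynomials and $K$-polynomials. \emph{Duke Math. J.}, 168(4):505--551, 2019.

\bibitem[KMS06]{KMS} A.~Knutson, E.~Miller, and M.~Shimozono. Four positive formulae for type $A$ quiver polynomials. \emph{Invent. Math.}, 166(2):229--325, 2006.

\bibitem[May97]{May} E.~W. Mayr. Some complexity results for polynomial ideals. \emph{J. Complexity}, 13(3):303--325, 1997.

\bibitem[Mil05]{Mil} E.~Miller. Alternating formulas for $K$-theoretic quiver polynomials. \emph{Duke Math. J.}, 128(1):1--17, 2005.

\bibitem[MM82]{MM} E.~W. Mayr and A.~R. Meyer. The complexity of the word problems for commutative semigroups and polynomial ideals. \emph{Adv. Math.}, 46(3):305--329, 1982.

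\bibitem[MP18]{MP} J.~McCullough and I.~Peeva. Counterexamples to the Eisenbud--Goto regularity conjecture. \emph{J. Amer. Math. Soc.}, 31(2):473--496, 2018.

\bibitem[MS05]{MS} E.~Miller and B.~Sturmfels. \emph{Combinatorial commutative algebra}. Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[PR25]{PR} I.~Pak and C.~Robichaux. Signed combinatorial interpretations in algebraic combinatorics. \emph{Algebr. Comb.}, 8(2):495--519, 2025.

\bibitem[Pro76]{Pro} C.~Procesi. The invariant theory of $n\times n$ matrices. \emph{Adv. Math.}, 19(3):306--381, 1976.

\bibitem[Rei13]{Rei} M.~Reineke. Every projective variety is a quiver Grassmannian. \emph{Algebr. Represent. Theory}, 16(5):1313--1314, 2013.

\bibitem[Sch92]{Sch92} A.~Schofield. General representations of quivers. \emph{Proc. London Math. Soc. (3)}, 65(1):46--64, 1992.

\bibitem[Sch01]{Sch01} A.~Schofield. Birational classification of moduli spaces of representations of quivers. \emph{Indag. Math. (N.S.)}, 12(3):407--432, 2001.

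\bibitem[Stu95]{Stu} B.~Sturmfels. On vector partition functions. \emph{J. Combin. Theory Ser. A}, 72(2):302--309, 1995.

\bibitem[SV01]{SV} A.~Schofield and M.~Van den Bergh. Semi-invariants of quivers for arbitrary dimension vectors. \emph{Indag. Math. (N.S.)}, 12(1):125--138, 2001.

\bibitem[Vak06]{Vak} R.~Vakil. Murphy's law in algebraic geometry: badly-behaved deformation spaces. \emph{Invent. Math.}, 164(3):569--590, 2006.

\bibitem[Wey39]{Wey} H.~Weyl. \emph{The classical groups: their invariants and representations}. Princeton University Press, 1939.

\bibitem[Zwa03]{Zwa} G.~Zwara. An orbit closure for a representation of the Kronecker quiver with bad singularities. \emph{Colloq. Math.}, 97(1):81--86, 2003.

\end{thebibliography}

\end{document}
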